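\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cd}{\mathop{\mathrm{cd}}\nolimits}
\newcommand{\Mod}{\mathop{\mathrm{Mod}}\nolimits}
\newcommand{\PMod}{\mathop{\mathrm{PMod}}\nolimits}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

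\title[Top homology of the Johnson kernel]{A short proof that the top homology of the Johnson kernel is infinitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{Johnson kernel}~$\K_g$ is a normal subgroup of the \textit{Torelli group}~$\I_g$ of a closed genus~$g$ surface and has cohomological dimension~$2g-3$. In 2019, Gaifullin showed that, for $g\ge 3$, certain explicit abelian cycles generate a free $\Z[\I_g/\K_g]$-submodule of infinite rank in~$H_{2g-3}(\K_g)$. We give a short proof of this theorem that needs neither the Casson invariant nor the complex of cycles. We pass to the homology of~$\I_g$ with coefficients in a field of rational functions and apply the Mayer--Vietoris sequence to two open subsets of Teichm\"uller space.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface~$\Sigma_g$ of genus $g\ge 3$, and write $\Mod_g$ for its mapping class group and $H$ for~$H_1(\Sigma_g)$. Homology is integral unless coefficients are shown. The \textit{Torelli group}~$\I_g$ is the kernel of the action of~$\Mod_g$ on~$H$. Johnson~\cite{Joh80} constructed a surjection onto a free abelian group
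$$
\tau\colon\I_g\twoheadrightarrow U=\wedge^3H/(H\wedge\Omega),
$$
where $\Omega=\sum a_i\wedge b_i$ for a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of~$H$. The \textit{Johnson kernel} is $\K_g=\ker\tau$. It contains the Dehn twist~$T_\gamma$ about every separating curve~$\gamma$, and is in fact generated by these twists~\cite{Joh85}. Conjugation makes $H_*(\K_g)$ a module over~$\Z[U]$. We write $t^\theta$ for the element of~$\Z[U]$ given by $\theta\in U$.

The following results on the homology of~$\K_g$ form the background of this paper.
\begin{itemize}
\item The group~$\K_g$, and so $H_1(\K_g)$, is finitely generated for $g\ge 4$ (Ershov and He~\cite{ErHe18} for $g\ge12$; Church, Ershov, and Putman~\cite{CEP22}).
\item The total rational homology of~$\K_g$ has infinite dimension (Akita~\cite{Aki01}).
\item The cohomological dimension of~$\K_g$ is $2g-3$ (Bestvina, Bux, and Margalit~\cite{BBM10}).
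\item The group $H_{2g-3}(\K_g)$ is infinitely generated (Gaifullin~\cite{Gai22}).
\item All relations in~$H_{2g-3}(\K_g)$ between abelian cycles of disjoint separating twists are known (Spiridonov~\cite{Spi24}).
\end{itemize}
Our purpose is to give a simpler proof of the three theorems of~\cite{Gai22}, which we now state.

\begin{theorem}\label{theorem_main}
For $g\ge 3$, there is a free abelian subgroup of infinite rank in~$H_{2g-3}(\K_g)$. Equivalently, $\dim H_{2g-3}(\K_g,\Q)=\infty$.
\end{theorem}

\begin{theorem}\label{theorem_main2}
For $g\ge 3$, the $\Q[\I_g]$-module $H_{2g-3}(\K_g,\Q)$ is not finitely generated.
\end{theorem}

Both follow from a statement about explicit classes. From now on we put
$$
n=2g-3.
$$
A \textit{curve} is an isotopy class of essential simple closed curves, and a \textit{multicurve} is a set of distinct curves with disjoint representatives. As in~\cite{Spi24}, an \textit{S-multicurve} is an ordered multicurve~$\Delta$ of $n$ separating curves that cuts~$\Sigma_g$ into $g$ one-holed tori $\bT_1,\ldots,\bT_g$ and $g-2$ pairs of pants. It determines an unordered splitting
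$$
\W(\Delta)=\{H_1(\bT_1),\ldots,H_1(\bT_g)\}
$$
of~$H$ into summands of rank~$2$. The twists about the curves of~$\Delta$ define a homomorphism $\Z^n\to\K_g$. The image of the standard generator $\mu\in H_n(\Z^n)$ is the \textit{abelian cycle} $\iA(\Delta)\in H_n(\K_g)$.

\begin{theorem}\label{theorem_Abelian}
Let $g\ge 3$, and let $\Delta_0,\Delta_1,\ldots$ be S-multicurves whose splittings~$\W(\Delta_s)$ are pairwise different. Then the abelian cycles~$\iA(\Delta_s)$ are linearly independent over~$\Z[U]$. That is, the classes $t^\theta\iA(\Delta_s)$, where $\theta\in U$ and $s\ge0$, freely generate a free abelian subgroup of~$H_{2g-3}(\K_g)$.
\end{theorem}

Theorem~1.3 of~\cite{Gai22} is the case $\Delta_s=\varphi_s(\Delta_0)$, where $\Delta_0$ is a particular S-multicurve and the $\varphi_s\in\Mod_g$ project to representatives of the left cosets in~$\Sp(2g,\Z)$ of the stabilizer $\CH\cong\SL(2,\Z)^g\rtimes S_g$ of~$\W(\Delta_0)$. Arbitrary S-multicurves are covered by~\cite{Spi24}, so only the proof is new.

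\begin{proof}[Proof of Theorems~\ref{theorem_main} and~\ref{theorem_main2}]
Take an S-multicurve and symplectic bases $a_i,b_i$ of the summands of its splitting. The powers of the twist about a curve of class $a_1+a_2$ send the first summand to the pairwise different subgroups $\langle a_1,b_1+ka_2\rangle$, $k\in\Z$. So infinitely many splittings occur, and Theorem~\ref{theorem_Abelian} gives Theorem~\ref{theorem_main}. It also gives infinitely many $\Q[U]$-independent elements of~$H_n(\K_g,\Q)$. Over the integral domain~$\Q[U]$, any $k+1$ elements of a module with $k$ generators are dependent. This proves Theorem~\ref{theorem_main2}.
\end{proof}

The proof in~\cite{Gai22} shows that $\iA(\Delta_0)\ne0$ by means of the Casson invariant and Morita's formula for it. Independence is then obtained in two stages, one for~$\theta$ and one for~$s$. Both stages rest on two theorems of~\cite{BBM10}: the complex of cycles is contractible, and the stabilizers of all its cells satisfy a bound on cohomological dimension. The proof in~\cite{Spi24} uses the complex of cycles as well.

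We use none of these results, nor the value of~$\cd\K_g$. Two observations replace them. First, with coefficients in the fraction field of~$\Z[U]$, the translates by~$t^\theta$ need no separate treatment, and stabilizers of multicurves containing a bounding pair have no homology. Second, to distinguish one abelian cycle from the others it is enough to look at the region of Teichm\"uller space where one cut system is the shortest representative of its homology class. Near the frontier of this region we meet only mapping class groups of punctured spheres. Besides Johnson's computation of~$\tau$ on a bounding pair map and Menger's theorem on graphs, we need only textbook facts from~\cite{Bro82} and~\cite{FaMa12}.

Several ideas are borrowed. Shortest cycles, Lemma~\ref{lem_cross}, and the use of dimensions of stabilizers to prove injectivity in homology come from~\cite{BBM10}; Section~\ref{section_short} is a local substitute for the complex constructed there. Distinguishing splittings by a generic homology class is Gaifullin's idea~\cite{Gai22}. Spiridonov~\cite{Spi24} already detects abelian cycles in genus zero, using the cohomology of pure braid groups. The statement on multitwists in the proof of Lemma~\ref{lem_stab} is a special case of a theorem of Vautaw~\cite{Vau02}. We prove all of these in the form in which we need them.

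\section{Twisted homology and the stabilizer of a cut system}\label{section_stab}

Let $F$ be the fraction field of~$\Z[U]$. We let $h\in\I_g$ act on~$\Z[U]$ and on~$F$ as multiplication by~$t^{-\tau(h)}$. If a subgroup $\Gamma\subseteq\I_g$ contains the twists about the curves of an S-multicurve~$\Delta$, then $\Z^n\to\Gamma$ and $\Z\subset F$ send~$\mu$ to a \textit{twisted abelian cycle}
$$
\iA_\Gamma(\Delta)\in H_n(\Gamma,F).
$$
For a $\Gamma$-space~$Y$, we denote by $H_*^\Gamma(Y,F)$ the homology of $E\Gamma\times_\Gamma Y$ with local coefficients~$F$. It is an $F$-vector space, and equals $H_*(\Gamma,F)$ if $Y$ is contractible.

A \textit{bounding pair} is a multicurve $\{c,c'\}$ of two non-separating curves whose union separates~$\Sigma_g$. Then $T_cT_{c'}^{-1}\in\I_g$, and by~\cite{Joh80} (see also \cite[Section~6.6]{FaMa12}), in a suitable symplectic basis,
$$
\tau\bigl(T_cT_{c'}^{-1}\bigr)=\pm(a_1\wedge b_1+\cdots+a_k\wedge b_k)\wedge a_g,\qquad 1\le k\le g-2.
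$$
In every element of $H\wedge\Omega$, the coefficients of $a_1\wedge b_1\wedge a_g$ and $a_{g-1}\wedge b_{g-1}\wedge a_g$ agree. Hence
\begin{equation}\label{eq_BP}
\tau\bigl(T_cT_{c'}^{-1}\bigr)\ne0.
\end{equation}

Fix a \textit{cut system}, that is, a multicurve $M=\{\alpha_1,\ldots,\alpha_g\}$ of oriented curves with linearly independent homology classes. Its complement~$R$ is a sphere with $2g$ punctures. Let $G\subseteq\I_g$ be the stabilizer of~$M$. Since $G$ acts trivially on~$H$, it fixes each oriented curve~$\alpha_i$, and hence each puncture of~$R$. Let $\CN$ be the simplicial complex whose simplices are the non-empty sets~$\sigma$ of curves, non-separating in~$\Sigma_g$ and not belonging to~$M$, such that $M\cup\sigma$ is a multicurve. The group~$G$ acts on~$\CN$.

\begin{propos}\label{propos_stab}
\textnormal{(a)} $H_n^G(\CN,F)=0$.

\textnormal{(b)} If $\Delta$ is an S-multicurve disjoint from~$M$, then $\iA_G(\Delta)\ne0$.
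\end{propos}

Let $\sigma$ be a simplex of~$\CN$ or the empty set, and let $G_\sigma\subseteq G$ be its stabilizer. Different curves of~$\sigma$ partition the punctures of~$R$ differently. Therefore $G_\sigma$ preserves every curve of $M\cup\sigma$ and each of its two sides.

\begin{lem}\label{lem_stab}
If $M\cup\sigma$ contains a bounding pair, then $H_*(G_\sigma,F)=0$. Otherwise, $\cd G_\sigma\le n-|\sigma|$.
\end{lem}

\begin{proof}
Put $C=M\cup\sigma$. If $\{c,c'\}\subseteq C$ is a bounding pair, then $T_cT_{c'}^{-1}$ is central in~$G_\sigma$, and by~\eqref{eq_BP} it acts on~$F$ as a scalar $u\ne1$. The action of a central element on the coefficients induces the identity in homology \cite[Section~III.8]{Bro82}. So $u-1$ annihilates $H_*(G_\sigma,F)$, and this vector space is zero.

Suppose that $C$ contains no bounding pair, and put $p=|\sigma|$. The complement of~$C$ consists of $p+1$ spheres~$R_j$ with $k_j\ge3$ punctures, where $\sum k_j=2g+2p$. Cutting along~$C$ gives a homomorphism to the product of their pure mapping class groups,
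$$
G_\sigma\to\prod\nolimits_j\PMod(R_j),
$$
whose kernel consists of multitwists $f=\prod_{c\in C}T_c^{m_c}$ \cite[Proposition~3.20]{FaMa12}. By the Birman exact sequence, $\PMod(R_j)$ is an iterated extension of $k_j-3$ free groups. So the product has cohomological dimension at most $\sum(k_j-3)=n-p$. It remains to show that a multitwist $f\in\I_g$ is trivial.

Consider the dual graph of~$C$, with vertices~$R_j$ and edge set~$C$. It stays connected when any one or two edges are removed. By Menger's theorem, the ends of an edge~$e$ are joined by two edge-disjoint paths avoiding~$e$ (constant paths if $e$ is a loop). Adding~$e$ gives two circuits whose only common edge is~$e$. They yield classes $y,z\in H$ such that $(y\cdot c)(c\cdot z)$ equals $\pm1$ for $c=e$ and $0$ for all other $c\in C$. Thus
$$
0=(f_*y-y)\cdot z=\pm\sum_{c\in C}m_c(y\cdot c)(c\cdot z)=\pm m_e.\qedhere
$$
\end{proof}

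\begin{proof}[Proof of Proposition~\ref{propos_stab}]
(a) There is a spectral sequence converging to $H^G_*(\CN,F)$ in which $E^1_{p,q}$ is the direct sum of the groups $H_q(G_\sigma,F)$ over representatives~$\sigma$ of the orbits of $p$-simplices \cite[Section~VII.7]{Bro82}. A $p$-simplex has $p+1$ vertices, so Lemma~\ref{lem_stab} gives $E^1_{p,q}=0$ for $p+q\ge n$.

(b) The $n$ curves of~$\Delta$ form a pants decomposition of~$R$. For $\gamma\in\Delta$, the two adjacent pairs of pants form a four-holed sphere. Choose one puncture of~$R$ at or beyond each of its four holes, and fill in all other punctures. We obtain a homomorphism from~$G$ to the pure mapping class group of a four-punctured sphere, which is free of rank~$2$. It sends $T_\gamma$ to the twist about an essential curve, which is a member of a free basis \cite[Section~4.2]{FaMa12}. It kills the twists about the other curves of~$\Delta$, since each of them bounds a disk containing at most one chosen puncture. So there is a homomorphism $G\to\Z$ equal to~$1$ on~$T_\gamma$ and to~$0$ on the other twists. Together these homomorphisms form a left inverse of $\Z^n\to G$. Hence the image of~$\mu$ in~$H_n(G)$ is nonzero.

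The image of~$\mu$ in $H_n(G,\Z[U])$ is then nonzero too, because the augmentation $\Z[U]\to\Z$ takes it to the previous class. Finally, $M$ contains no bounding pair, so $\cd G\le n$ by Lemma~\ref{lem_stab}. Thus $H_{n+1}(G,F/\Z[U])=0$, and $H_n(G,\Z[U])\to H_n(G,F)$ is injective.
\end{proof}

\section{Short cycles and a cover of Teichm\"uller space}\label{section_short}

Let $\T$ be the Teichm\"uller space of~$\Sigma_g$, and let $\ell_X(\gamma)$ be the geodesic length of a curve~$\gamma$ at $X\in\T$. We use the following standard facts \cite[Chapters~10, 12, and~13]{FaMa12}.
\begin{enumerate}
\item[(T1)] The lengths and twist parameters of any pants decomposition identify~$\T$ with $\R_{>0}^{3g-3}\times\R^{3g-3}$.
\item[(T2)] At each $X\in\T$, only finitely many curves have length below a given bound. For each $K>1$, there is a neighbourhood of~$X$ on which the length of every curve differs from its length at~$X$ by a factor of at most~$K$.
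\item[(T3)] A curve that crosses a curve of length~$\eta$ has length at least~$\rho(\eta)$, where $\rho(\eta)\to\infty$ as $\eta\to0$ (the collar lemma).
\end{enumerate}

Keep $M$, $G$, and~$\CN$ as in Section~\ref{section_stab}, and put $x=[\alpha_1]+\cdots+[\alpha_g]\in H$. By a \textit{cycle} we mean a formal sum $Z=\sum m_i\gamma_i$, where the $\gamma_i$ form a multicurve of oriented non-separating curves, the $m_i$ are positive integers, and $\sum m_i[\gamma_i]=x$. Its length is $\ell_X(Z)=\sum m_i\ell_X(\gamma_i)$. The group~$\I_g$ acts on the set of cycles. We regard~$M$ as the cycle $\alpha_1+\cdots+\alpha_g$; its stabilizer is~$G$. Two cycles \textit{cross} if some component of one has positive geometric intersection number with some component of the other. Both assertions of~(T2) hold for cycles as well. In particular, shortest cycles exist at every~$X$.

The next lemma is from \cite[Section~3.1]{BBM10}; the halving step in its proof goes back to Thurston \cite[Lemma~1]{Thu86}.

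\begin{lem}\label{lem_cross}
Two cycles that are shortest at the same point $X\in\T$ do not cross.
\end{lem}

\begin{proof}
Suppose that $Z$ and~$Z'$ have minimal length~$L$ and cross. Realize them by geodesics, and replace each geodesic of weight~$m$ by $m$ nearby parallel copies, keeping all copies of the same geodesic disjoint. Smooth every crossing compatibly with the orientations. The result is an embedded oriented closed $1$-manifold~$Y$ of class~$2x$. Pushing the copies back onto the geodesics turns the components of~$Y$ into closed piecewise geodesic paths of total length~$2L$, and at least one of these paths has a corner. So the geodesic lengths of the essential components of~$Y$ add up to less than~$2L$.

As $Y$ is null-homologous modulo~$2$, its complement can be coloured black and white so that the colour changes across~$Y$. Let $Y_1$ consist of the components with black on their left, and $Y_2$ of the rest. The black region has boundary $Y_1-Y_2$, so $[Y_1]=[Y_2]=x$. In each~$Y_i$, discard the separating components and cancel pairs of parallel components with opposite orientations. This gives two cycles of total length less than~$2L$, a contradiction.
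\end{proof}

Let $\CP\subset\T$ be the set of points at which $M$ is the only shortest cycle. It is $G$-invariant, and open by~(T2). Its translates $h\CP$, where $hG\in\I_g/G$, are pairwise disjoint. We denote their union by~$\I_g\CP$.

\begin{propos}\label{propos_cover}
There is an open $\I_g$-invariant set $\CQ\subseteq\T$ such that $\T=\I_g\CP\cup\CQ$ and $\CP\cap\CQ$ admits a continuous $G$-equivariant map to~$\CN$.
\end{propos}

\begin{proof}
Crossing cycles exist: take $M$ and~$T_\delta(M)$ for a separating curve~$\delta$ that crosses~$\alpha_1$. Put
$$
\lambda(X)=\min\bigl\{\max\bigl(\ell_X(Z),\ell_X(Z')\bigr) : Z\text{ and }Z'\text{ cross}\bigr\}.
$$
This function is $\I_g$-invariant. By~(T2), the minimum is attained and $\lambda$ is continuous. Call a cycle~$Z$ \textit{short} at~$X$ if $\ell_X(Z)<\lambda(X)$. This is an open condition on~$X$. Two short cycles do not cross, by the definition of~$\lambda$. Every shortest cycle is short, by Lemma~\ref{lem_cross}.

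Let $\CQ$ be the set of points at which either two different cycles are short, or some cycle outside the orbit~$\I_gM$ is short. It is open and $\I_g$-invariant. At a point $X\notin\CQ$ there is just one short cycle, and it has the form~$h(M)$. It is then the only shortest cycle, so $X\in h\CP$.

For $X\in\CP\cap\CQ$ and a vertex~$c$ of~$\CN$, put
$$
w_c(X)=\sum_{Z}\max\bigl(0,\lambda(X)-\ell_X(Z)\bigr),
$$
where $Z$ runs over the cycles having~$c$, with either orientation, as a component. By~(T2), only finitely many cycles are short anywhere in a small neighbourhood of a given point. So the functions~$w_c$ are continuous, and locally all but finitely many of them vanish.

At $X\in\CP\cap\CQ$, both $M$ and some cycle $Z\ne M$ are short. Since the classes~$[\alpha_i]$ are independent, $Z$ has a component~$c$ that is not one of the~$\alpha_i$. As $Z$ does not cross~$M$, this component is a vertex of~$\CN$, and $w_c(X)>0$. All vertices with $w_c(X)>0$ belong to short cycles, so they span a simplex. The required map sends~$X$ to the point of this simplex with barycentric coordinates proportional to the~$w_c(X)$.
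\end{proof}

\section{Proof of Theorem~\ref{theorem_Abelian}}

The inclusions $\K_g\subset\I_g$ and $\Z\subset F$ induce a homomorphism $j\colon H_n(\K_g)\to H_n(\I_g,F)$. It sends $\iA(\Delta_s)$ to the twisted abelian cycle $\iA_s=\iA_{\I_g}(\Delta_s)$. Conjugation by $h\in\I_g$, combined with the action of~$h$ on~$F$, induces the identity on $H_n(\I_g,F)$ \cite[Section~III.8]{Bro82}. This means that $t^{-\tau(h)}j(h_*z)=j(z)$, so $j$ is $\Z[U]$-linear. Therefore Theorem~\ref{theorem_Abelian} is a consequence of the following.

\begin{propos}\label{propos_indep}
The classes $\iA_0,\iA_1,\ldots\in H_n(\I_g,F)$ are linearly independent over~$F$.
\end{propos}

\begin{proof}
If they are not, then after renumbering we have
\begin{equation}\label{eq_relation}
\iA_0=\sum_{s=1}^Nc_s\iA_s,\qquad c_s\in F,\quad N\ge0.
\end{equation}
Below, $0\le s\le N$. Let $\bT_{s,1},\ldots,\bT_{s,g}$ be the tori cut off by~$\Delta_s$, and put $W_{s,i}=H_1(\bT_{s,i})$. Every primitive element of~$W_{s,i}$ is the class of an oriented curve in~$\bT_{s,i}$.

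\smallskip
\textit{Step 1: choice of the cut system.}
Two different direct summands of~$H$ of rank~$2$ intersect in rank at most~$1$. So for each~$i$ we can choose a curve~$\alpha_i$ in~$\bT_{0,i}$ whose class is primitive and lies in none of the subgroups $W_{s,k}\ne W_{0,i}$. We apply Sections~\ref{section_stab} and~\ref{section_short} to $M=\{\alpha_1,\ldots,\alpha_g\}$ and $x=\sum[\alpha_i]$.

Decomposing~$x$ according to~$\W(\Delta_s)$, write $x=\sum_im_{s,i}[\alpha_{s,i}]$, where $m_{s,i}\ge0$ are integers and $\alpha_{s,i}$ is an oriented non-separating curve in~$\bT_{s,i}$. Omitting zero terms, we obtain cycles $Z_s=\sum_im_{s,i}\alpha_{s,i}$, with $Z_0=M$. If $s\ge1$, then some $W_{0,i}$ does not belong to~$\W(\Delta_s)$, so no component of~$Z_s$ has class~$[\alpha_i]$. Hence
\begin{equation}\label{eq_orbit}
Z_s\notin\I_gM\qquad\text{for }s\ge1.
\end{equation}

\smallskip
\textit{Step 2: the abelian cycles in Teichm\"uller space.}
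The curves of~$\Delta_s$ and the curves~$\alpha_{s,i}$ form a pants decomposition of~$\Sigma_g$. Choose $\eta>0$ with $\rho(\eta)>\eta\sum_im_{s,i}$, and let $E_s\subset\T$ be the set where all curves of this decomposition have length~$\eta$. By~(T1), $E_s$ is contractible. It is invariant under the twists about the curves of~$\Delta_s$.

The classes $[\alpha_{s,1}],\ldots,[\alpha_{s,g}]$ are independent, so any cycle $Z\ne Z_s$ has a component that is not among the~$\alpha_{s,i}$. This component is non-separating, so it is not in~$\Delta_s$ either, and it must cross a curve of the pants decomposition. By~(T3), $Z_s$ is the only shortest cycle at every point of~$E_s$. Thus $E_0\subseteq\CP$. For $s\ge1$, the set~$E_s$ misses~$\I_g\CP$ by~\eqref{eq_orbit}, and so $E_s\subseteq\CQ$.

Since $H_n^{\Z^n}(E_s,F)=H_n(\Z^n,F)$, these inclusions send~$\mu$ to classes
$$
u\in H_n^G(\CP,F),\qquad v_s\in H_n^{\I_g}(\CQ,F),\quad s\ge1.
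$$
Their images in $H_n^{\I_g}(\T,F)=H_n(\I_g,F)$ are $\iA_0$ and~$\iA_s$, respectively. The image of~$u$ in $H_n^G(\mathrm{pt},F)=H_n(G,F)$ is~$\iA_G(\Delta_0)$.

\smallskip
\textit{Step 3: the Mayer--Vietoris sequence.}
Consider the invariant open cover $\T=\I_g\CP\cup\CQ$. The sets $\I_g\CP$ and $\I_g\CP\cap\CQ$ are disjoint unions, indexed by~$\I_g/G$, of translates of $\CP$ and $\CP\cap\CQ$. So the Mayer--Vietoris sequence in $\I_g$-equivariant homology reads
$$
H_n^G(\CP\cap\CQ,F)\longrightarrow H_n^G(\CP,F)\oplus H_n^{\I_g}(\CQ,F)\longrightarrow H_n(\I_g,F).
$$
By~\eqref{eq_relation}, $u$ and $\sum c_sv_s$ have the same image in~$H_n(\I_g,F)$. Hence $u$ comes from $H_n^G(\CP\cap\CQ,F)$, and $\iA_G(\Delta_0)$ lies in the image of
$$
H_n^G(\CP\cap\CQ,F)\longrightarrow H_n^G(\mathrm{pt},F).
$$
By Proposition~\ref{propos_cover}, this map factors through $H_n^G(\CN,F)$, which vanishes by Proposition~\ref{propos_stab}(a). So $\iA_G(\Delta_0)=0$, contrary to Proposition~\ref{propos_stab}(b).
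\end{proof}

\begin{remark}
The twisting of the coefficients is essential. Vladimirov \cite[Theorem~1.1]{Vla25} showed that abelian cycles of $k\ge g$ disjoint separating twists vanish in~$H_k(\I_g)$, and this applies to every~$\iA(\Delta)$. With trivial coefficients, the step that fails is the first assertion of Lemma~\ref{lem_stab}.
\end{remark}

\end{document}
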